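# A SHORT PROOF OF KONYAGIN'S THEOREM ON REARRANGEMENTS OF TRIGONOMETRIC SERIES

Claude

*Autonomous unpublished manuscript*

**Abstract.** S. V. Konyagin proved that the Fourier series of a continuous function with coefficients $O(k^{-1/2})$ can be rearranged so as to converge uniformly. We give a short proof that quotes only Fejér's theorem and Bernstein's inequality. In place of Spencer's theorem it uses the second derivative test for one explicit function. We also simplify the proof of Konyagin's bound for the sum of $m$ suitably chosen terms of a trigonometric polynomial.

## §1. Introduction

In 1964 P. L. Ul'yanov [Ul] asked whether the terms of the Fourier series of a continuous periodic function can always be put in an order in which the series converges uniformly. A recent preprint of K. Castillo and S. Serra-Capizzano [CS] gives a negative answer. This note concerns a class of functions for which the answer is positive.

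We write $\mathbb T=\mathbb R/2\pi\mathbb Z$ and equip the space $C(\mathbb T)$ of complex-valued continuous functions with the uniform norm $\|\cdot\|$. If $f\in C(\mathbb T)$ has Fourier coefficients $c_k$, put
$$A_0=c_0,\qquad A_k(x)=c_ke^{ikx}+c_{-k}e^{-ikx},\qquad d_k=\|A_k\|\quad(k\ge1).$$
For real $f$ this means that $A_k(x)=d_k\cos(kx+\phi_k)$. Since $d_k\le|c_k|+|c_{-k}|$, Bessel's inequality gives
$$\sum_{k\ge1}d_k^2\le2\|f\|^2.\tag{1}$$
For a finite set $K$ of indices let $S(K)=\sum_{k\in K}A_k$.

Sz. Gy. Révész [R] showed that, after a suitable rearrangement, a subsequence of the partial sums always tends to $f$ uniformly. S. V. Konyagin [K1] obtained convergence of the whole sequence when the modulus of continuity of $f$ is $o(1/\log\log(1/\delta))$. The next two statements are Theorems 3 and 4 of his paper [K2].

**Theorem 1.** *Let $T=\sum_{k=1}^nA_k$ be a trigonometric polynomial and let $0\le m\le n$ be an integer. Some $m$-element set $K\subset\{1,\dots,n\}$ satisfies*
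$$\|S(K)\|\le C\log\log\log(n+20)\,\|T\|,$$
*where $C$ is an absolute constant.*

**Theorem 2.** *If $f\in C(\mathbb T)$ and $d_k=O(k^{-1/2})$, then for some permutation $\sigma$ of $\mathbb N$*
$$\lim_{n\to\infty}\Big\|f-A_0-\sum_{k=1}^nA_{\sigma(k)}\Big\|=0.$$

By (1), Theorem 2 covers every $f$ for which $d_k$ is nonincreasing. Even for such functions the natural order may fail, as R. Salem [S] showed.

Our main purpose is to prove Theorem 2 from first principles. This is done in §§3–4, which do not depend on §2. We keep Konyagin's plan: round the coefficients of de la Vallée Poussin sums to $0$ and $1$, and order the intervening terms by repeated bisection. In [K2] this plan rests on Spencer's theorem [Sp], on a passage from signs to general roundings [Kl], and on approximation results from [D] or [St]. None of these is used here. The rounding of $r$ terms of degree at most $n$ only has to be accurate to $O((rn)^{1/4})$ times the largest term, and a single minimization achieves this for arbitrary weights (Lemma 2). The standard device of balancing differences of pairs then makes each bisection exact.

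The statement of Lemma 2 is a weak form of results in [Sp], and its proof draws on the following work.

- The barrier is the dual form of the regularized maximum of L. Pesenti and A. Vladu [PV], which goes back to [BSS] and [ALO]. The step of discarding the heaviest constraints and averaging over the remaining directions is also in [PV].
- N. Bansal, A. Laddha and S. Vempala [BLV] combine a barrier with a variance term. Both [PV] and [BLV] follow a walk through the cube.
- Closest in method is the paper of V. Reis and Z. Song [RS], who prove Spencer's theorem by rounding the minimizer of a potential. See also [GK].

For the potential used below, the minimizer is itself the required vertex of the cube.

In the proof of Theorem 1, the greedy choice of disjoint residue classes is Konyagin's. He completes it with two lemmas from [K1], which select a special prime and order the terms within a residue class. We replace both by the pigeonhole principle and one random choice.

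Throughout, $[u]$ and $\lceil u\rceil$ are the floor and the ceiling of $u$. Given $n$, let $\Lambda_1,\dots,\Lambda_{32n}$ be the real-linear functionals
$$P\mapsto\Re\big(\omega P(\pi l/(4n))\big),\qquad\omega\in\{\pm1,\pm i\},\quad0\le l<8n.$$
Every trigonometric polynomial $P$ of degree at most $n$ satisfies
$$\max_j|\Lambda_j(P)|\le\|P\|\le3\max_j\Lambda_j(P).\tag{2}$$
Indeed, by Bernstein's inequality $\|P'\|\le n\|P\|$ (see [Z]), we have $|P|\ge(1-\pi/8)\|P\|$ at the node nearest to a maximum point of $|P|$, and $(1-\pi/8)/\sqrt2>1/3$.

## §2. Proof of Theorem 1

Assume that $\|T\|\le1$. By (1), always $\|S(K)\|\le\sqrt{2n}$, so we may suppose that $n$ is large. Passing to the complement changes the norm by at most $1$, so we may also suppose that $m\le n/2$.

By a *class* we mean a set
$$K_{q,j}=\{1\le k\le n:\ k\equiv\pm j\ (\mathrm{mod}\ q)\},\qquad q\nmid2j.$$
The sum over a class has norm at most $2$, because
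$$S(K_{q,j})(x)=\frac2q\sum_{\nu=0}^{q-1}T\Big(x+\frac{2\pi\nu}q\Big)\cos\frac{2\pi j\nu}q.$$
The map $k\mapsto|k|$ is a bijection from the progression $\{-n\le k\le n:\ k\equiv j\ (\mathrm{mod}\ q)\}$ onto $K_{q,j}$. Hence, for every $p\in\mathbb N$, the class $K_{q,j}$ splits into $p$ classes $K_{pq,j+\nu q}$, $0\le\nu<p$, whose sizes differ by at most one.

**Lemma 1.** *If $R$ is a class and $0\le\mu\le|R|/\log n$ is an integer, then some $\mu$-element set $G\subset R$ satisfies $\|S(G)\|\le8$.*

*Proof.* We may assume that $\mu\ge1$. Split $R$ into $p=[\log n]$ classes. Each has at least $\mu$ elements, and by (1) one of them, $Q$, satisfies $\sum_{k\in Q}d_k^2\le2/p$. Put the elements of $Q$ into $G$ independently, each with probability $\theta=\mu/|Q|$.

Hoeffding's inequality [H] states that a sum of independent variables, taking values in intervals of lengths $b_k$, exceeds its mean by more than $t>0$ with probability at most $\exp(-2t^2/\sum b_k^2)$. Apply it to each $\Lambda_j(S(G))$ with $b_k=d_k$ and $t=2$. By (2),
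$$\Pr\big(\|S(G)-\theta S(Q)\|>6\big)\le32ne^{-4p}<\frac1{n+1}.$$
The binomial variable $|G|$ has the integer mean $\mu$, which is therefore its most likely value. So $\Pr(|G|=\mu)\ge1/(n+1)$, and some $G$ with $|G|=\mu$ has $\|S(G)\|\le6+2\theta\le8$. ∎

Let $s$ be the least integer with $2^{2^{s-2}}\ge\log n$. The $3s$ classes $K_{6s+1,j}$, $1\le j\le3s$, are disjoint. Each has $\ell$ or $\ell+1$ elements, where
$$\ell=\Big[\frac{2n+1}{6s+1}\Big]\ge\frac n{4s}.$$
Put these classes into $K$ one after another for as long as $|K|\le m$ can be maintained. Since $m\le2s\ell$, at least $s$ of them remain unused. The shortage $\mu=m-|K|$ is now at most $\ell$.

If $\mu>0$, split an unused class $R$ into $p=\lceil|R|/\mu\rceil$ classes and add the largest of them to $K$. Its size $\lceil|R|/p\rceil$ lies between $\mu|R|/(|R|+\mu)$ and $\mu$. Thus the new shortage is nonnegative and at most $\mu^2/(\ell+\mu)$. In other words, the ratio $\tau=\mu/\ell\le1$ is replaced by at most
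$$\frac{\tau^2}{1+\tau}\le\min\Big(\frac12,\tau^2\Big).$$
After at most $s-1$ such steps we have $\tau\le2^{-2^{s-2}}\le1/\log n$. Lemma 1, applied to one more unused class, supplies the missing elements. Then $|K|=m$ and
$$\|S(K)\|\le2(3s-1)+8=O(\log\log\log n).$$
Theorem 1 follows.

## §3. A rounding lemma and its corollaries

**Lemma 2.** *Let $v_1,\dots,v_N\in[-1,1]^r$ and $\alpha\in[0,1]^r$. There is $\beta\in\{0,1\}^r$ such that*
$$\langle v_j,\beta-\alpha\rangle\le4(rN)^{1/4}\qquad(j=1,\dots,N).$$

*Proof.* Let $\lambda=(N/r)^{1/4}$. For $\beta\in[0,1]^r$ and $M>\max_j\lambda\langle v_j,\beta-\alpha\rangle$ put
$$t_j=\frac1{M-\lambda\langle v_j,\beta-\alpha\rangle},\qquad D=\sum_{k=1}^r\beta_k(1-\beta_k),$$
$$\Phi(\beta,M)=M+\sum_{j=1}^Nt_j+4\lambda^2\sqrt D.$$
Since $M>-\lambda r$, an upper bound for $\Phi$ bounds $M$ and all the $t_j$. So the sublevel sets of $\Phi$ are compact, and $\Phi$ attains its minimum at some point $(\beta,M)$. At this point
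$$\lambda\langle v_j,\beta-\alpha\rangle<M\le\Phi(\alpha,\sqrt N)\le2\sqrt N+2\lambda^2\sqrt r=4\sqrt N,$$
which is the required inequality. It remains to show that $\beta\in\{0,1\}^r$.

Suppose that $E=\{k:\ 0<\beta_k<1\}$ has $m\ge1$ elements. Then $0<D\le m/4$. The condition $\partial\Phi/\partial M=0$ reads
$$\sum_jt_j^2=1.\tag{3}$$
Let $h$ be a unit vector supported on $E$, and differentiate twice with respect to $\beta$ in the direction $h$. We get
$$t_j''=2\lambda^2t_j^3\langle v_j,h\rangle^2,\qquad(\sqrt D)''\le\frac{D''}{2\sqrt D}=-\frac1{\sqrt D}\le-\frac2{\sqrt m}.$$
As $\Phi''\ge0$ at the minimum, it follows that
$$\frac4{\sqrt m}\le\sum_jt_j^3\langle v_j,h\rangle^2.\tag{4}$$

By (3), at most $m/2$ indices $j$ have $t_j^2>2/m$. The vectors supported on $E$ and orthogonal to the corresponding $v_j$ form a space of dimension at least $m/2$. Sum (4) over an orthonormal basis of this space. Bessel's inequality in $\mathbb R^E$ gives $\sum_h\langle v_j,h\rangle^2\le m$ for each $j$. Using (3) again, we obtain
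$$2\sqrt m\le m\sum_{t_j^2\le2/m}t_j^3\le m\sqrt{2/m}=\sqrt{2m},$$
a contradiction. ∎

In the two corollaries, $P_1,\dots,P_r$ are trigonometric polynomials of degree at most $n$ with $\|P_k\|\le d$, where $d>0$.

**Corollary 1.** *For every $\alpha\in[0,1]^r$ there is $\beta\in\{0,1\}^r$ with*
$$\Big\|\sum_{k=1}^r(\beta_k-\alpha_k)P_k\Big\|\le30\,d\,(rn)^{1/4}.$$

*Proof.* Apply Lemma 2 to the $32n$ vectors $v_j=(\Lambda_j(P_k)/d)_{k=1}^r$. Then use (2) and the inequality $3\cdot4\cdot32^{1/4}<30$. ∎

**Corollary 2.** *The polynomials $P_1,\dots,P_r$ can be ordered so that every partial sum has norm at most*
$$\Big\|\sum_{k=1}^rP_k\Big\|+1000\,d\,(rn)^{1/4}.$$

*Proof.* We can make $r$ a power of two by adding fewer than $r$ zero polynomials. So it suffices to treat powers of two, with $700$ in place of $1000$. We use induction, the case $r=1$ being trivial.

For $r\ge2$, apply Corollary 1 to the $r/2$ differences $P_{2k-1}-P_{2k}$, with all $\alpha_k=1/2$. Put $P_{2k-1}$ into a first group and $P_{2k}$ into a second if $\beta_k=1$, and do the opposite if $\beta_k=0$. Each group has $r/2$ members, and their sums $U$ and $W$ satisfy
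$$\|U\|+\|W\|\le\|U+W\|+\|U-W\|\le\|U+W\|+120\,d\,(rn/2)^{1/4}.$$
Order each group by the induction hypothesis, and list one after the other. Every partial sum then has norm at most
$$\|U\|+\|W\|+700\,d\,(rn/2)^{1/4}\le\|U+W\|+820\,d\,(rn/2)^{1/4}.$$
Since $820\cdot2^{-1/4}<700$, the induction is complete. ∎

## §4. Proof of Theorem 2

Let $d_k\le Bk^{-1/2}$ with $B>0$. By Fejér's theorem (see [Z]), the means $F_n=\sum_{k=0}^n(1-k/n)A_k$ tend to $f$ uniformly, so $\varepsilon(m)=\sup_{n\ge m}\|f-F_n\|\to0$. Define
$$n_1=1,\qquad n_{j+1}=n_j+\Big[n_j\sqrt{\varepsilon(n_j)}\Big]+1.$$
Then $n_{j+1}/n_j\to1$. The de la Vallée Poussin sums
$$V_j=\frac{n_{j+1}F_{n_{j+1}}-n_jF_{n_j}}{n_{j+1}-n_j}=\sum_{k=0}^{n_j}A_k+\sum_{n_j<k\le n_{j+1}}\frac{n_{j+1}-k}{n_{j+1}-n_j}A_k\tag{5}$$
satisfy
$$\|f-V_j\|\le\frac{n_{j+1}+n_j}{n_{j+1}-n_j}\,\varepsilon(n_j)\le\Big(1+\frac{n_{j+1}}{n_j}\Big)\sqrt{\varepsilon(n_j)}\to0.$$
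For any family of terms $A_k$ with indices in $(n_j,n_{j+2}]$, the quantity $d\,(rn)^{1/4}$ in the corollaries may be replaced by
$$\delta_j=B\Big(\frac{(n_{j+2}-n_j)\,n_{j+2}}{n_j^2}\Big)^{1/4},$$
which tends to zero.

Round the coefficients of the last sum in (5) by Corollary 1. This gives sets $L_j$ such that
$$\{0,\dots,n_j\}\subset L_j\subset\{0,\dots,n_{j+1}\},$$
$$\eta_j:=\|f-S(L_j)\|\le\|f-V_j\|+30\delta_j\to0.$$
These sets increase and exhaust the nonnegative integers. The block $L_{j+1}\setminus L_j$ lies in $(n_j,n_{j+2}]$, and the sum over it has norm at most $\eta_j+\eta_{j+1}$.

List the elements of $L_1$, beginning with $0$. Then list the blocks $L_2\setminus L_1$, $L_3\setminus L_2,\dots$, each in the order given by Corollary 2. A partial sum that ends in $L_{j+1}\setminus L_j$ differs from $f$ in norm by at most
$$2\eta_j+\eta_{j+1}+1000\delta_j.$$
This tends to zero, and Theorem 2 is proved.

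## REFERENCES

[ALO] Z. Allen-Zhu, Z. Liao and L. Orecchia, Spectral sparsification and regret minimization beyond matrix multiplicative updates, Proc. 47th ACM Symposium on Theory of Computing (2015).

[BLV] N. Bansal, A. Laddha and S. S. Vempala, A unified approach to discrepancy minimization, arXiv:2205.01023.

[BSS] J. Batson, D. A. Spielman and N. Srivastava, Twice-Ramanujan sparsifiers, SIAM J. Comput., 41 (2012), pp. 1704–1721.

[CS] K. Castillo and S. Serra-Capizzano, The solution to Ul'yanov's problem on rearrangements of Fourier series, arXiv:2612.36759.

[D] V. Damen, Best approximations and de la Vallée Poussin sums (Russian), Mat. Zametki, 23 (1978), pp. 671–683.

[GK] N. Guillen and V. A. Kobzar, The Komlós conjecture for complex discrepancy, arXiv:2609.15071.

[H] W. Hoeffding, Probability inequalities for sums of bounded random variables, J. Amer. Statist. Assoc., 58 (1963), pp. 13–30.

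[K1] S. V. Konyagin, On uniformly convergent rearrangements of trigonometric Fourier series (Russian), in: Metric theory of functions and related problems in analysis, AFTs, Moscow, 1999, pp. 101–111; see also J. Math. Sci., 155 (2008), pp. 81–88.

[K2] S. V. Konyagin, Rearrangements of trigonometric series and trigonometric polynomials, Real Anal. Exchange, 29 (2003/04), pp. 323–334; arXiv:math/0303064.

[Kl] M. N. Kolountzakis, On nonnegative cosine polynomials with nonnegative integral coefficients, Proc. Amer. Math. Soc., 120 (1994), pp. 157–163.

[PV] L. Pesenti and A. Vladu, Discrepancy minimization via regularization, arXiv:2211.05509.

[R] Sz. Gy. Révész, Rearrangement of Fourier series, J. Approx. Theory, 60 (1990), pp. 101–121.

[RS] V. Reis and Z. Song, Three standard deviations suffice while one does not, arXiv:2609.34471.

[S] R. Salem, On a problem of Smithies, Indag. Math., 16 (1954), pp. 403–407.

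[Sp] J. Spencer, Six standard deviations suffice, Trans. Amer. Math. Soc., 289 (1985), pp. 679–706.

[St] S. B. Stechkin, On the approximation of periodic functions by de la Vallée Poussin sums, Anal. Math., 4 (1978), pp. 61–74.

[Ul] P. L. Ul'yanov, Solved and unsolved problems in the theory of trigonometric and orthogonal series (Russian), Uspekhi Mat. Nauk, 19 (1964), no. 1, pp. 3–69.

[Z] A. Zygmund, Trigonometric series, vols. 1 and 2, Cambridge University Press, 1959.
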